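\documentclass{amsart}
\allowdisplaybreaks[4]
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Carr-Penrose Model]{On Domains of Attraction and the Rate of Convergence for the diffusive Carr-Penrose Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the diffusive Carr-Penrose model of coarsening for arbitrary initial data of finite number and mass. Conlon and Dabkowski proved that compactly supported data are attracted to the exponential ($\beta=1$) self-similar solution. We find all possible limits of the rescaled solution, and give for each one a necessary and sufficient condition on the initial data. The self-similar solutions with $\beta<1$ never occur. The condition for $\beta=1$ involves the convolution of the data with a Gaussian of explicit variance. It holds if the data decay faster than every Gaussian, and it can fail under any fixed Gaussian bound. For compactly supported data we show that the coarsening rate is $1-1/(2\log t)+o(1/\log t)$, and we find the corresponding correction to the profile.
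\end{abstract}

\maketitle

\section{Introduction}
The diffusive Carr-Penrose (CP) model of Conlon, Dabkowski and Wu \cite{cdw} describes a density $c(x,t)$ of clusters of volume $x$. For fixed $\ve>0$ it consists of the equations
\begin{gather}
\frac{\pa c}{\pa t}=\frac{\pa}{\pa x}\left\{\left[1-\frac{x}{\La(t)}\right]c\right\}+\frac{\ve}{2}\frac{\pa^2c}{\pa x^2},\quad x>0,\qquad c(0,t)=0, \label{A1}\\
\int_0^\infty xc(x,t)\,dx=1,\qquad \int_0^\infty c(x,t)\,dx=\frac1{\La(t)}. \label{B1}
\end{gather}
Our only standing assumption on the initial data $c_0=c(\cdot,0)$ is that it is non-negative and integrable, with $\int_0^\infty xc_0(x)\,dx=1$. Let $X_t$ be the random variable with density $\La(t)c(\cdot,t)$, so that $\langle X_t\rangle=\La(t)$.

The case $\ve=0$ is the linear version of the Lifschitz-Slyozov-Wagner (LSW) model due to Carr and Penrose \cite{cp}. For each $\beta>0$ it has a self-similar solution $X_t=(1+\beta t)\cX_\beta$, where
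\be \label{C1}
P(\cX_\beta>x)=[1+(\beta-1)x]_+^{\beta/(1-\beta)}\quad(\beta\ne1),\qquad P(\cX_1>x)=e^{-x}.
\ee
We also put $\cX_\infty\equiv0$. When $\ve=0$, the behavior of the data at the end of its support decides which of these solutions, if any, is approached \cite{cp}.

Formal arguments \cite{meer,rz,vel} predict that diffusion selects $\beta=1$. Smereka \cite{sme} proved this, with a logarithmic rate, for a discrete model with finitely supported data, and similar results for an inviscid approximation of (\ref{A1}) were obtained in \cite{cdw}. For (\ref{A1}), (\ref{B1}) itself, it was shown in \cite{cdw} that $\La(t)\ra\infty$, and that $\La'(t)$ is bounded at large time if the data satisfy a log concavity condition. The strongest previous result known to us is Theorem 1.1 of Conlon and Dabkowski \cite{cd}. It states that if $c_0$ has compact support then
\be \label{D1}
\frac{X_t}{\langle X_t\rangle}\xrightarrow{D}\cX_1\quad\text{and}\quad \frac{d}{dt}\langle X_t\rangle\ra1\qquad\text{as } t\ra\infty,
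\ee
with no rate. More recently, Niethammer, Pohl and Vel\'azquez \cite{npv} proved local stability of power law profiles in a related diffusive model of electroporation.

In this paper we decide the question of convergence for all initial data. For a non-negative function $f$ we write
\be \label{E1}
w_f(z)=\int_z^\infty f,\qquad h_f(z)=\int_z^\infty w_f,\qquad \mu_f=\frac{h_f}{w_f},\qquad \beta_f=\frac{fh_f}{w_f^2}=1+\mu_f',
\ee
and we abbreviate $w_{c_0},h_{c_0}$ to $w_0,h_0$. The function $\beta_f$ is the beta function of Conlon \cite{c2}. We say that a positive function $f$ is in the {\it Gumbel class} if
\[
\lim_{z\ra\infty}w_f(z+x\mu_f(z))/w_f(z)=e^{-x}\quad\text{for all } x>0.
\]
This is the usual domain of attraction of the Gumbel law in extreme value theory \cite{bdh}. A positive function $h$ is {\it regularly varying} with index $-\ga$ if $h(\la z)/h(z)\ra\la^{-\ga}$ as $z\ra\infty$ for all $\la>0$. Let $\phi_s$ be the centered Gaussian density of variance $s$, and define
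\begin{gather}
\sig^2=\frac\ve2\int_0^\infty x^2c_0(x)\,dx+\frac{\ve^2}4,\qquad g(z)=\int_0^\infty\phi_{\sig^2}(z-y)c_0(y)\,dy\quad\text{if }\sig<\infty, \label{F1}\\
V(z)=\ve\int_0^zh_0(x)\,dx+\frac{\ve^2}4,\qquad k(z)=\int_0^\infty\phi_{V(z)}(z-y)c_0(y)\,dy. \label{G1}
\end{gather}
These are given explicitly by $c_0$ and $\ve$, and $V(\infty)=\sig^2$.

\begin{theorem}\label{T1}
The variables $X_t/\langle X_t\rangle$ converge in distribution as $t\ra\infty$ if and only if $\La(t)/t$ has a limit $\beta\in[0,\infty]$. In that case $\beta\ge1$ and the limit is $\cX_\beta$. Furthermore:

(a) The limit is $\cX_1$ if and only if $\sig<\infty$ and $g$ is in the Gumbel class. One has $\La'(t)\ra1$ if and only if $\sig<\infty$ and $\lim_{z\ra\infty}\beta_g(z)=1$.

(b) For $1<\beta\le\infty$, the limit is $\cX_\beta$ if and only if $h_0$ is regularly varying with index $-1/(\beta-1)$. For $1<\beta<\infty$, one has $\La'(t)\ra\beta$ if and only if in addition $\lim_{z\ra\infty}zk(z)/w_0(z)=\beta/(\beta-1)$.
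\end{theorem}

Thus diffusion excludes $\beta<1$ for all data. The next theorem shows how far the hypothesis of compact support in (\ref{D1}) can be relaxed.

\begin{theorem}\label{T2}
The limits (\ref{D1}) hold if $\int_0^\infty e^{Kx^2}c_0(x)\,dx<\infty$ for every $K>0$. They also hold if $h_0$ is log concave. For the data
\be \label{H1}
c_0(x)=C_K\exp\left[-Kx^2\left(\tfrac32+\sin\log x\right)\right],\qquad K>0,
\ee
with $C_K$ the normalizing constant, they hold if $(\sqrt{10}-3)K\sig^2\le1$. If instead $(\sqrt{10}-3)K\sig^2>1$, then neither $X_t/\langle X_t\rangle$ nor $\La(t)/t$ has a limit.
\end{theorem}

Since $\sig^2\ge\ve^2/4$, convergence fails for (\ref{H1}) whenever $K$ is large. Hence no single Gaussian bound on $c_0$ implies (\ref{D1}). For fixed $K$, convergence holds up to an explicit critical value of $\ve$ and fails beyond it, so diffusion can also destroy self-similar behavior. Log concavity of $h_0$ is the hypothesis under which \cite{cdw} bounds $\La'$.

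\begin{theorem}\label{T3}
If $c_0$ has compact support then, as $t\ra\infty$,
\be \label{I1}
\La'(t)=1-\frac{1+o(1)}{2\log t},\qquad \frac{\La(t)}t=1-\frac{1+o(1)}{2\log t},
\ee
and uniformly for $x\ge0$,
\be \label{J1}
P\left(\frac{X_t}{\langle X_t\rangle}>x\right)=e^{-x}\left[1+\frac{x(2-x)}{4\log t}\right]+o\left(\frac1{\log t}\right).
\ee
\end{theorem}

The second formula in (\ref{I1}) was suggested, on heuristic grounds and for the whole line problem, in Remark 2 of \cite{cd}.

The proofs in \cite{cd} rest on stochastic control estimates for the Dirichlet Green's function \cite{cd1}. We do not use those estimates, although we keep the Gaussian change of variables and the Brownian bridge point of view of \cite{cd,cdw}. In $\S2$ we represent the solution by a Brownian motion stopped on a convex curve. The conservation law forces the stopping time to have mean exactly $\ve/2$. It follows that the solution stays close to a solution of the $\ve=0$ model, whose initial data is the law of the stopping position. In $\S3$ we show that the density of this law is asymptotic to $g$ or $k$. Theorem \ref{T1} is proved in $\S4$, and Theorems \ref{T2} and \ref{T3} in $\S5$. The appendix collects what we need about the $\ve=0$ model. Our method depends on the drift in (\ref{A1}) being affine, and it does not settle the selection problem for the LSW or Becker-D\"oring models.

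\section{Relation to the classical CP model}
We write $A=1/\La$ and $a_0=\int_0^\infty c_0$. The letters $C,\nu$ denote positive constants which may depend on $\ve$ and $c_0$, and may change from line to line.

Equation (\ref{A1}) is the forward equation of the diffusion
\be \label{A2}
dX(t)=[A(t)X(t)-1]\,dt+\sqrt\ve\,dW(t),
\ee
killed at the first time $\theta$ at which it hits $0$. Let $P_y$ be its law when $X(0)=y$. Let $\bP=\int_0^\infty c_0(y)P_y\,dy$, a measure of total mass $a_0$, and let $\bE$ denote integration with respect to $\bP$. By a solution of the model we mean a continuous function $\La:[0,\infty)\ra(0,\infty)$ for which the density
\[
c(x,t)\,dx=\bP(X(t)\in dx,\ \theta>t)
\]
satisfies (\ref{B1}). This is the Green's function representation used in \cite{cd,cdw}. Our results apply to every solution.

\begin{rem}\rm
Solutions exist. The map sending $A$ to the function $t\ra\bP(\theta>t)$ acts on the complete lattice of non-increasing functions $[0,\infty)\ra[0,a_0]$, and it preserves order by comparison for (\ref{A2}). By Tarski's theorem it has a fixed point $A$. This is positive, and it is continuous because $P_y(X(t)=0)=0$. The function $M(t)=\bE X(t\wedge\theta)$ then satisfies $M'=A(M-1)$ and $M(0)=1$, so (\ref{B1}) holds.
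\end{rem}

Define
\[
m(t)=\exp\left[\int_0^tA(t')\,dt'\right],\qquad b(t)=\int_0^t\frac{dt'}{m(t')},\qquad s(t)=\ve\int_0^t\frac{dt'}{m(t')^2}.
\]
Solving (\ref{A2}), we have $X(t)=m(t)[Z(s(t))-b(t)]$, where $Z$ is a standard Brownian motion with $Z(0)=X(0)$. Thus (\ref{B1}) reads
\be \label{B2}
\bP(\theta>t)=A(t),\qquad \bE[Z(s(t))-b(t);\ \theta>t]=1/m(t).
\ee
In particular $\La$ is non-decreasing. Since $m\ge1$ we have $s(t)\le\ve b(t)$. Fix $0<\del<1$. Splitting $Z(r)$ into $Z(0)$ and a Gaussian increment, we obtain for $0\le r\le\ve z$ the bounds
\be \label{C2}
\begin{aligned}
\bP(Z(r)>z)&\le w_0((1-\del)z)+Ce^{-\nu z},\\
\bE(Z(r)-z)_+&\le h_0((1-\del)z)+Ce^{-\nu z},
\end{aligned}
\ee
where $C,\nu$ also depend on $\del$.

\begin{lem}\label{L21}
The functions $b,\La$ and $m$ tend to $\infty$ as $t\ra\infty$.
\end{lem}
\begin{proof}
Suppose $b(\infty)<\infty$. Then $s(\infty)<\infty$, and the curve $t\ra(s(t),b(t))$ is the graph of a uniformly continuous function on a bounded interval, vanishing at $0$. For small $\eta>0$, the event that $Z$ stays more than $\eta$ above this curve therefore has positive $\bP$ measure. By (\ref{B2}) the function $b'=1/m$ is bounded away from $0$, a contradiction. Hence $b(\infty)=\infty$. Now (\ref{B2}) and (\ref{C2}), with $z=b(t)$ and $r=s(t)$, give $A(t)\ra0$ and $1/m(t)\ra0$.
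\end{proof}

It follows that $\theta<\infty$ almost everywhere. Put
\[
S=s\circ b^{-1},\qquad Y=b(\theta),\qquad T=s(\theta)=S(Y).
\]
Then $T$ is the first time at which $Z$ meets the graph of $B=S^{-1}$, and $Z(T)=Y$. (This is a stopping time of the type introduced by Root \cite{root}.) We define
\[
w(z)=\bP(Y>z),\qquad h(z)=\int_z^\infty w,\qquad \mu=h/w,
\]
and let $R_z$ be the variable $(Y-z)/\mu(z)$ conditioned on $Y>z$.

\begin{proposition}\label{P21}
The function $w$ is positive and continuous, $h(0)=1$, and
\be \label{D2}
\La(t)=\frac1{w(b(t))},\qquad b'(t)=h(b(t)),\qquad S(z)=\ve\int_0^zh.
\ee
In particular $S$ is concave and $B$ is convex. For $z\ge0$ one has
\be \label{E2}
\bE(T-S(z))_+=\ve h(z)^2/2.
\ee
For each $t$, the variables $X_t$ and $R_{b(t)}$ can be coupled so that
\be \label{F2}
E\left|\frac{X_t}{\langle X_t\rangle}-R_{b(t)}\right|^2=\frac{\ve}{2\La(t)}.
\ee
\end{proposition}
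\begin{proof}
By (\ref{B2}) we have $w(b(t))=A(t)$. Since $(1/m)'=-A/m$, Lemma \ref{L21} gives
\[
h(b(t))=\int_t^\infty \frac{A(t')}{m(t')}\,dt'=\frac1{m(t)}.
\]
Hence $S'(b)=s'/b'=\ve h(b)$, which proves (\ref{D2}). Next,
\[
\bE(T-S(z))_+=\int_z^\infty S'w=\ve\int_z^\infty hw=\ve h(z)^2/2.
\]
In particular $\bE T=\ve/2$, so $E_yT<\infty$ for almost every $y$ with respect to $c_0(y)\,dy$. Wald's identity then gives
\[
\bE[(Y-Z(s(t)))^2;\ \theta>t]=\bE(T-s(t))_+=\frac{\ve}{2m(t)^2}.
\]
Under the probability measure $\La(t)\bP(\,\cdot\,;\theta>t)$, the variable $m(t)[Z(s(t))-b(t)]$ has the law of $X_t$. Since $\mu(b(t))=\La(t)/m(t)$, the variable $m(t)[Y-b(t)]$ has the law of $\La(t)R_{b(t)}$. The mean square of their difference is $\ve\La(t)/2$, which is (\ref{F2}).
\end{proof}

The first two equations in (\ref{D2}) are those which solve the $\ve=0$ model by characteristics when the initial data is the law of $Y$. So the diffusive model has exactly the same function $\La$ as a classical solution. We now relate the law of $Y$ to $c_0$.

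\begin{lem}\label{L22}
For $0<\del<1$ there are constants $C,\nu$ such that
\be \label{G2}
h_0(z)\le h(z)\le h_0((1-\del)z)+Ce^{-\nu z},\qquad w(z)\le w_0((1-\del)z)+Ce^{-\nu z}.
\ee
The function $V$ of (\ref{G1}) satisfies
\be \label{H2}
0\le V(z)-S(z)\le C\left\{S(z)\left[w_0(z/2)+e^{-\nu z}\right]+h(z)^2\right\},
\ee
and $S(\infty)=\sig^2$. Finally, $h(z)\ge e^{-Cz^2}$ for large $z$.
\end{lem}
\begin{proof}
The upper bounds in (\ref{G2}) follow from (\ref{B2}) and (\ref{C2}). Since $E_yY=y$, Jensen's inequality gives $E_y(Y-z)_+\ge(y-z)_+$, whence $h\ge h_0$.

Apply It\^o's formula to the function $x\ra(x-z)_+^2/2$. The stochastic integral has mean zero, because $E_y[T^{1/2}\sup_{r\le T}Z(r)]<\infty$ when $E_yT<\infty$. Thus
\[
\int_z^\infty\left[E_y(Y-a)_+-(y-a)_+\right]da=\frac12E_y\int_0^T1_{\{Z(r)>z\}}\,dr.
\]
The integrands are non-negative, so we may integrate against $c_0$ to obtain
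\[
\int_z^\infty(h-h_0)=\frac12\bE\int_0^T1_{\{Z(r)>z\}}\,dr.
\]
At $z=0$ the right side is $\bE T/2=\ve/4$. Hence $V(z)-S(z)=\ve\int_z^\infty(h-h_0)$, and this tends to $0$. To get (\ref{H2}) we split the $r$ integral at $S(z)$, using (\ref{C2}) on the first part and (\ref{E2}) on the second.

For the last assertion we recall a standard formula. If $\ell$ is an affine function with $\ell(0)<y$ and $\ell(s)<x$, then the Brownian bridge from $(0,y)$ to $(s,x)$ meets $\ell$ with probability
\be \label{I2}
\exp\left[-2(y-\ell(0))(x-\ell(s))/s\right].
\ee
Let $s=S(z)$. By convexity, $B$ lies below the chord $\ell(r)=rz/s$ on $[0,s]$. Hence (\ref{B2}) gives
\[
h(z)\ge\int_0^\infty c_0(y)\int_{z+1}^{z+2}\phi_s(x-y)\left[1-e^{-2y/s}\right]dx\,dy.
\]
Restrict $y$ to a compact subinterval of $(0,\infty)$ on which $c_0$ has positive integral. The lower bound follows since $S(1)\le s\le\ve z$ for $z\ge1$.
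\end{proof}

\section{Comparison with the whole line problem}
We use the following result on first passage times \cite{fer,pes}. Let $B$ be a $C^1$ function with $B(0)<y$. The first time at which Brownian motion started at $y$ meets $B$ has a continuous density $f$, and
\begin{multline*}
f(s)=\left[B'(s)-\frac{B(s)-y}s\right]\phi_s(B(s)-y)\\
-\int_0^s\left[B'(s)-\frac{B(s)-B(r)}{s-r}\right]\phi_{s-r}(B(s)-B(r))f(r)\,dr.
\end{multline*}
Changing variables, we see that under $P_y$ the variable $Y$ has a continuous density $n_y$. With $s=S(z)$, it satisfies
\be \label{A3}
n_y(z)=\left[1-\frac{S'(z)(z-y)}s\right]\phi_s(z-y)-\int_0^zJ(z',z)\,\phi_{s-S(z')}(z-z')\,n_y(z')\,dz',
\ee
where $J(z',z)=1-S'(z)(z-z')/[s-S(z')]$. Concavity of $S$ gives $0\le J\le1$ and $zS'(z)\le S(z)$. Therefore
\be \label{B3}
n_y(z)\le\max\{1,y/z\}\,\phi_{S(z)}(z-y).
\ee
By dominated convergence $n=\int_0^\infty c_0(y)n_y\,dy$ is continuous on $(0,\infty)$. We have $w=w_n$ and $h=h_n$. By (\ref{D2}) the function $\La$ is $C^1$ on $(0,\infty)$, with
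\be \label{C3}
\La'(t)=\beta_n(b(t)).
\ee

Let $q(y,z)$ be the probability that the Brownian bridge from $(0,y)$ to $(S(z),z)$ meets $B$ by time $S(z/2)$.

\begin{lem}\label{L31}
Suppose $z\ge3$, $0<y\le3z$ and $\eta:=\ve h(z/2)|z-y|/S(z)\le1/2$. Then
\be \label{D3}
\left|\frac{n_y(z)}{\phi_{S(z)}(z-y)}-1\right|\le\eta+q(y,z)+Cw(z/2)\log\frac z{h(z)}.
\ee
Moreover,
\be \label{E3}
q(y,z)\le
\begin{cases}
e^{-yz/(2S(z))}&\text{if } S(z)\le\frac32S(z/2),\\
e^{-z/(4\ve)}&\text{if } y\ge3z/4.
\end{cases}
\ee
\end{lem}
\begin{proof}
Write $s=S(z)$ and $p=S'(z)=\ve h(z)$, and divide (\ref{A3}) by $\phi_s(z-y)$. The first term on the right differs from $1$ by at most $\eta$. The measure $\phi_{s-S(z')}(z-z')n_y(z')\,dz'/\phi_s(z-y)$ on $(0,z/2]$ is the law of $Y$ under the bridge, restricted to that interval. Since $0\le J\le1$, the range $z'\le z/2$ contributes at most $q(y,z)$.

For $z/2<z'<z$ put
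\[
u=z-z',\qquad r=S(z'),\qquad \bar p=(s-r)/u,\qquad v=u/\bar p.
\]
Since $S''=-\ve w$, we have $p\le\bar p\le\ve h(z/2)$ and $\bar p-p\le\ve w(z/2)u$. Hence
\[
J(z',z)=1-p/\bar p\le\ve w(z/2)v.
\]
By (\ref{B3}) we have $n_y(z')\le6\phi_r(z'-y)$. We also have the identity
\[
\frac{\phi_r(z'-y)\phi_{s-r}(z-z')}{\phi_s(z-y)}=\phi_{r(s-r)/s}\left(u-\frac{(z-y)\bar pu}s\right).
\]
The argument on the right is at least $(1-\eta)u\ge u/2$. Concavity gives $r\ge s/2$, so the variance lies between $\bar pu/2$ and $\bar pu$. The right side is therefore at most $u^{-1}v^{1/2}e^{-v/8}$. So the range $z'>z/2$ contributes at most
\[
6\ve w(z/2)\int_0^{z/2}v^{3/2}e^{-v/8}\,\frac{du}u.
\]
For $u\le p$ we use $v\le u/p$, and for $u>p$ we use the boundedness of $v^{3/2}e^{-v/8}$. The integral is then at most $C\log(z/h(z))$, which proves (\ref{D3}).

On $[0,S(z/2)]$ the curve $B$ lies below the line $\ell(r)=rz/(2S(z/2))$, and also below the line $\ell\equiv z/2$. Applying (\ref{I2}) to these two lines, and using $s\le\ve z$ for the second, we obtain (\ref{E3}).
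\end{proof}

\begin{proposition}\label{P31}
(a) If $\sig<\infty$ then $n(z)/k(z)\ra1$ as $z\ra\infty$. If $c_0$ has finite moments of all orders, then $n(z)/g(z)=1+O(z^{-j})$ for every $j$.

(b) The function $h$ is regularly varying if and only if $h_0$ is, and then $h\sim h_0$. If the index is negative, then $n(z)/k(z)\ra1$.
\end{proposition}
\begin{proof}
Let $G(z,s)=\int_0^\infty\phi_s(z-y)c_0(y)\,dy$, and let $z$ be large.

(a) Here $S(z)\ra\sig^2$. Choose $y_0,y_1$ with $0<2y_0<y_1$ and $\int_{2y_0}^{y_1}c_0>0$. For $\sig^2/2\le s\le\sig^2$ we have $G(z,s)\ge\nu\phi_s(z-2y_0)$. The values $y<y_0$ and $y>3z$ contribute to $G(z,s)$ at most
\[
C[\phi_s(z-y_0)+\phi_s(2z)]\le Ce^{-\nu z}G(z,s).
\]
By (\ref{B3}) the same bound, with $s=S(z)$, holds for their contribution to $n(z)$. So we need only consider $y_0\le y\le3z$.

Let $\omega(z)=\int_{z/4}^\infty y^2c_0(y)\,dy+e^{-\nu z}$, with $\nu$ small enough. By Lemma \ref{L22}, each of
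\[
zh(z/2),\qquad w(z/2)\log[z/h(z)],\qquad z^2[V(z)-S(z)]
\]
is $O(\omega(z))$. By (\ref{E3}), so is $q(y,z)$ for $y\ge y_0$. Lemma \ref{L31} now gives $n(z)=G(z,S(z))[1+O(\omega(z))]$. For $0<y\le3z$ and $S(z)\le s\le\sig^2$ we have
\[
\left|\log\phi_s(z-y)-\log\phi_{S(z)}(z-y)\right|\le Cz^2[s-S(z)].
\]
Taking $s=V(z)$ yields $n/k=1+O(\omega)\ra1$. If all moments are finite, then $\omega(z)$ and $\sig^2-V(z)=\ve\int_z^\infty h_0$ decay faster than any power of $z$. Taking $s=\sig^2$ then yields the second assertion.

(b) If $h$ or $h_0$ is regularly varying, the exponential term in the first inequality of (\ref{G2}) is negligible. Letting $\del\ra0$ we get $h\sim h_0$.

Suppose the index is $-\ga<0$. By (\ref{AA}) we have $w(z)\sim w_0(z)\sim\ga h(z)/z$. Fix $0<\del\le1/8$. For $S(z)\le s\le V(z)$ we have $s\le2\ve z$ and
\[
G(z,s)\ge[w_0(z)-w_0((1+\del)z)]\,\phi_s(\del z)\ge z^{-\ga-2}\phi_s(\del z).
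\]
The values of $y$ with $|y-z|>2\del z$ contribute at most $C\phi_s(2\del z)=o(G(z,s))$ to $G(z,s)$. By (\ref{B3}), they contribute $o(G(z,S(z)))$ to $n(z)$.

Now let $|y-z|\le2\del z$. Since $S(z)\ge\ve zh(z/2)/2$, we have $\eta\le4\del$ in Lemma \ref{L31}. The other two terms in (\ref{D3}) tend to $0$, by (\ref{E3}) and because $w(z/2)\log[z/h(z)]=O(z^{-1}\log z)$. From (\ref{H2}) and $S(z)\ge\ve zh(z)$ we get $V(z)-S(z)\le CS(z)h(z)/z$. Hence
\[
\left|\log\frac{\phi_{V(z)}(z-y)}{\phi_{S(z)}(z-y)}\right|\le\frac{V(z)-S(z)}{2S(z)}\left[1+\frac{4\del^2z^2}{S(z)}\right]\le o(1)+C\del^2,
\]
with $C$ independent of $\del$. Thus $\limsup_{z\ra\infty}|n(z)/k(z)-1|\le C\del$, and we let $\del\ra0$.
\end{proof}

\section{Convergence to the self-similar distributions}
\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{F2}) and Lemma \ref{L21}, the variables $X_t/\langle X_t\rangle$ converge in distribution if and only if the variables $R_z$ do, and the limits agree. In view of (\ref{D2}), the first two assertions of the theorem follow from Lemma \ref{LA}(i).

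(a) If $f_1\sim f_2$ at infinity, then the corresponding functions (\ref{E1}) are asymptotically equal. Since $w_{f_1},w_{f_2}$ are monotone, $f_1$ is then in the Gumbel class if and only if $f_2$ is.

Suppose the limit is $\cX_1$, so that $n$ is in the Gumbel class. By Lemma \ref{LA}(iii), $h$ decays faster than any power. Since $h_0\le h$, all moments of $c_0$ are finite. Proposition \ref{P31} gives $n\sim g$, so $g$ is in the Gumbel class.

Conversely, suppose $\sig<\infty$ and $g$ is in the Gumbel class. Lemma \ref{LA}, applied to $w_g$, shows that $h_g$ decays faster than any power. Jensen's inequality gives $h_0\le h_g$, so again all moments of $c_0$ are finite and $n\sim g$. Hence $R_z\xrightarrow{D}\cX_1$.

If $\La'(t)\ra1$ then $\La(t)/t\ra1$. If $\sig<\infty$ and $\beta_g\ra1$, then $g$ is in the Gumbel class by Lemma \ref{LA}(iii). In either case we have just shown that $n\sim g$, so $\beta_n\sim\beta_g$. The second assertion of (a) now follows from (\ref{C3}).

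(b) The first assertion follows from Lemma \ref{LA}(ii) and Proposition \ref{P31}(b). Let $1<\beta<\infty$ and $\ga=1/(\beta-1)$. If $\La'(t)\ra\beta$ then $\La(t)/t\ra\beta$, so we may assume that $h_0$ is regularly varying with index $-\ga$. Then $w\sim w_0\sim\ga h/z$ and $n\sim k$, whence $\beta_n(z)\sim zk(z)/(\ga w_0(z))$. We conclude by (\ref{C3}).
\end{proof}

\begin{rem}\rm
Proposition \ref{P31}(a) describes the coarsening of all data with finite second moment, whether or not there is a self-similar limit. With $z=b(t)$ as parameter, one has $t\sim\int_0^zdz'/h_k(z')$, $\La(t)\sim1/w_k(z)$ and $\La'(t)\sim\beta_k(z)$.
\end{rem}

\section{Convergence to the exponential distribution}
Assume $\sig<\infty$, and let $\rho_z$ be the probability measure
\[
\rho_z(dy)=\phi_{\sig^2}(z-y)c_0(y)\,dy\big/g(z).
\]
For rapidly decaying data, the criterion of Theorem \ref{T1}(a) is a concentration property of $\rho_z$.

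\begin{lem}\label{L51}
Suppose that for some $0<\del<1$,
\be \label{A5}
\int_{(1-\del)z}^\infty(1+y)c_0(y)\,dy=o\left(z^{-2}g(z)\right)\quad\text{as } z\ra\infty.
\ee
If every weak limit point, as $z\ra\infty$, of the law of $y/z$ under $\rho_z$ is a point mass, then $\beta_g(z)\ra1$. Otherwise $g$ is not in the Gumbel class.
\end{lem}
\begin{proof}
Put $\xi=(z-y)/(\sig^2z)$. By (\ref{A5}), the laws of $\xi$ under $\rho_z$ are tight as $z\ra\infty$, and their limit points are supported in $[\del/\sig^2,1/\sig^2]$. Let $z\ra\infty$ along a sequence on which they converge to $\rho$.

The values $y>(1-\del)z$ contribute $o(z^{-2}g(z))$ to $w_g$ and $h_g$ on $[z,\infty)$. For the other values we use
\be \label{B5}
\phi_{\sig^2}(z+x/z-y)=\phi_{\sig^2}(z-y)\exp\left[-x\xi-x^2/(2\sig^2z^2)\right].
\ee
Integrating in $x$, we obtain, locally uniformly for $x\ge0$,
\[
\frac{z\,w_g(z+x/z)}{g(z)}\ra\int\xi^{-1}e^{-x\xi}\,d\rho,\qquad \frac{z^2h_g(z)}{g(z)}\ra\int\xi^{-2}\,d\rho.
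\]
If $\rho$ is a point mass, then $\beta_g(z)\ra1$ along the sequence. In any case $z\mu_g(z)$ has a positive finite limit $a$, and $w_g(z+x\mu_g(z))/w_g(z)$ converges to a multiple of $\int\xi^{-1}e^{-ax\xi}\,d\rho$. If $\rho$ is not a point mass, this function of $x$ is strictly log convex, and so differs from $e^{-x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, the limits (\ref{D1}) hold whenever $\sig<\infty$ and $\beta_g\ra1$.

{\it Decay faster than every Gaussian.} For large $z$ we have $g(z)\ge\nu e^{-z^2/(2\sig^2)}$. Hence (\ref{A5}) holds for every $\del<1$. It follows that $y/z\ra0$ in probability under $\rho_z$, and Lemma \ref{L51} applies.

{\it Log concave $h_0$.} In this case $h_0$ decays exponentially, so $\sig<\infty$. Extend $h_0$ to the real line by $h_0(z)=\int(y-z)_+c_0(y)\,dy$. The extension is $C^1$, and affine for $z\le0$, so it is log concave. By Pr\'ekopa's theorem \cite{pre}, the convolution $h_g=\phi_{\sig^2}*h_0$ is log concave.

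Thus $\la=-(\log h_g)'$ is positive and non-decreasing, and $\beta_g=1-\la'/\la^2$. Let $\kappa_2,\kappa_3$ be the second and third central moments of the log concave probability density proportional to $y\ra h_0(y)\phi_{\sig^2}(z-y)$. Differentiation gives
\[
\la'=\sig^{-2}-\sig^{-4}\kappa_2,\qquad \la''=-\sig^{-6}\kappa_3.
\]
Hence $0\le\la'\le\sig^{-2}$ and $\kappa_2\le\sig^2$. Log concave densities satisfy $|\kappa_3|\le C\kappa_2^{3/2}$ \cite{bor}, so $\la''$ is bounded. If $\la\ra\infty$ then clearly $\beta_g\ra1$. Otherwise $\la'$ is integrable and Lipschitz on $(0,\infty)$, so $\la'\ra0$, and again $\beta_g\ra1$.

{\it The data (\ref{H1}).} Let $\Phi(y)=Ky^2(\frac32+\sin\log y)$. Then $\Phi(y)\ge Ky^2/2$, and
\[
\Phi'(y)=Ky(3+2\sin\log y+\cos\log y)>0,\qquad \Phi''(y)=K(3+\sin\log y+3\cos\log y).
\]
In particular $\min\Phi''=-(\sqrt{10}-3)K$. If $L$ is an integer power of $e^{2\pi}$, then $\Phi(Lv)=L^2\Phi(v)$. For such $L$, the density of $v=y/L$ under $\rho_{L\zeta}$ is proportional to $\exp[-L^2F_\zeta(v)]$, where
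\[
F_\zeta(v)=\Phi(v)+(\zeta-v)^2/(2\sig^2),\qquad v\ge0.
\]
Suppose $L\ra\infty$ through these powers and $\zeta_L\ra\zeta>0$. By Laplace's method, $L^{-2}\log g(L\zeta_L)\ra-\min F_\zeta$, and every limit point of the law of $v$ under $\rho_{L\zeta_L}$ is carried by the minimizers of $F_\zeta$. Every sequence $z\ra\infty$ has a subsequence of the form $L\zeta_L$, with $\zeta_L\ra\zeta\in[1,e^{2\pi}]$.

Since $F_\zeta'(\zeta)>0$, we have $\min F_\zeta<\Phi(\zeta)$. By compactness there is $\del>0$ such that $\min F_\zeta<\Phi((1-\del)\zeta)$ for all $\zeta\in[1,e^{2\pi}]$. At $z=L\zeta_L$ the left side of (\ref{A5}) is $\exp[-L^2\Phi((1-\del)\zeta)+o(L^2)]$. Therefore (\ref{A5}) holds.

If $(\sqrt{10}-3)K\sig^2\le1$, then each $F_\zeta$ is strictly convex and has a unique minimizer. Lemma \ref{L51} gives $\beta_g\ra1$.

Suppose instead that $(\sqrt{10}-3)K\sig^2>1$. The function $\Phi(v)+v^2/(2\sig^2)$ is strictly increasing and superlinear, but not convex. It therefore has a supporting line, of slope $\zeta_*/\sig^2>0$, which touches it at points $v_1<v_2$ and lies strictly below it at some $\bar v\in(v_1,v_2)$. Thus $v_1,v_2$ minimize $F_{\zeta_*}$ and $\bar v$ does not. The minimizers of $F_\zeta$ lie in $[0,v_1]$ if $\zeta<\zeta_*$, and in $[v_2,\infty)$ if $\zeta>\zeta_*$.

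The probability $\rho_{L\zeta}(y>L\bar v)$ is continuous and increasing in $\zeta$. As $L\ra\infty$ it tends to $0$ for $\zeta<\zeta_*$ and to $1$ for $\zeta>\zeta_*$. So it equals $1/2$ at some $\zeta_L$, with $\zeta_L\ra\zeta_*$. Any limit point of the law of $v$ under $\rho_{L\zeta_L}$ gives no mass to $\bar v$, and hence gives mass $1/2$ to each side of $\bar v$. By Lemma \ref{L51}, $g$ is not in the Gumbel class. Since $h_0$ is not regularly varying, Theorem \ref{T1} shows that neither limit exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $y_\infty$ be the right endpoint of the support of $c_0$. Put $\zeta=(z-y)/\sig$, and denote the mean under $\rho_z$ by $\langle\cdot\rangle_z$. As in (\ref{B5}), we have for large $z$
\begin{align*}
\frac{w_g(z)}{\sig g(z)}&=\left\langle\int_0^\infty e^{-\zeta x-x^2/2}\,dx\right\rangle_z=\left\langle\zeta^{-1}-\zeta^{-3}\right\rangle_z+O(z^{-5}),\\
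\frac{h_g(z)}{\sig^2g(z)}&=\left\langle\int_0^\infty xe^{-\zeta x-x^2/2}\,dx\right\rangle_z=\left\langle\zeta^{-2}-3\zeta^{-4}\right\rangle_z+O(z^{-6}).
\end{align*}
Since $\zeta=z/\sig+O(1)$, it follows that
\[
\beta_g(z)=\frac{\langle\zeta^{-2}\rangle_z}{\langle\zeta^{-1}\rangle_z^2}\left[1-\frac{\sig^2}{z^2}+O(z^{-3})\right].
\]
The first factor is $1+O(z^{-2}\,{\rm Var}_{\rho_z}[y])$. The measure $\rho_z$ is an exponential tilt of a fixed measure, and it converges to the point mass at $y_\infty$. So this variance tends to $0$. By Proposition \ref{P31}(a) we conclude that
\be \label{C5}
\beta_n(z)=1-\frac{\sig^2+o(1)}{z^2},\qquad \mu(z)\sim\frac{\sig^2}z,\qquad \log h(z)=-\frac{z^2}{2\sig^2}+O(z).
\ee

Now let $z=b(t)$. By (\ref{D2}) we have $t=\int_0^zdz'/h(z')$, so $1/h(z-1)\le t\le z/h(z)$. Hence
\[
\alpha:=\frac{\sig^2}{z^2}\sim\frac1{2\log t}.
\]
The first formula in (\ref{I1}) follows from (\ref{C3}) and (\ref{C5}). The second follows by integration.

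To prove (\ref{J1}), put $M(x)=\mu(z+x\mu(z))/\mu(z)$. By (\ref{E1}),
\[
M'(x)=\beta_n(z+x\mu(z))-1,\qquad P(R_z>x)=\frac1{M(x)}\exp\left[-\int_0^x\frac{dx'}{M(x')}\right].
\]
By (\ref{C5}) we have $M(x)=1-\alpha x[1+o(1)]$ uniformly for $0\le x\le z^{1/4}$. In this range, therefore,
\[
P(R_z>x)=e^{-x}\left[1+\alpha(x-x^2/2)+o(\alpha)(x+x^2)\right].
\]
For $x>z^{1/4}$, both $P(R_z>x)$ (by monotonicity) and $e^{-x}(1+x^2)$ are $o(\alpha)$. Thus (\ref{J1}) holds with $R_z$ in place of $X_t/\langle X_t\rangle$. By (\ref{F2}) and Chebyshev's inequality, these two variables differ by more than $t^{-1/3}$ with probability $O(t^{-1/3})$. The main term in (\ref{J1}) is Lipschitz in $x$, uniformly for large $t$, so (\ref{J1}) follows.
\end{proof}

\appendix
\section{Properties of Conditional Variables}
Let $w:[0,\infty)\ra(0,\infty)$ be any continuous, non-increasing, integrable function. Put $h(z)=\int_z^\infty w$ and $\mu=h/w$, and let $R_z$ be the non-negative variable with $P(R_z>x)=w(z+x\mu(z))/w(z)$. Define $b$ and $\La$ by
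\[
b'=h(b),\qquad b(0)=0,\qquad \La=1/w(b).
\]
Since $h$ is positive and bounded, $b$ is an increasing bijection of $[0,\infty)$. The monotone density theorem and Karamata's theorem \cite{bgt} state that if $h$ is regularly varying with index $-\ga\le0$, then
\be \label{AA}
\frac{zw(z)}{h(z)}\ra\ga,\qquad \int_0^z\frac{dz'}{h(z')}\sim\frac z{(1+\ga)h(z)}.
\ee
The next lemma is essentially contained in the work of Balkema and de Haan \cite{bdh} and of Carr and Penrose \cite{cp}. We prove it in the form that we use.

\begin{lem}\label{LA}
(i) The variables $R_z$ converge in distribution as $z\ra\infty$ if and only if $\La(t)/t$ has a limit $\beta\in[0,\infty]$. In that case $\beta\ge1$ and the limit is $\cX_\beta$.

(ii) For $1<\beta\le\infty$, one has $\La(t)/t\ra\beta$ if and only if $h$ is regularly varying with index $-1/(\beta-1)$.

(iii) If $\La(t)/t\ra1$, then $h(z)=O(z^{-j})$ for every $j$. If $w=w_f$ with $f$ continuous and $\beta_f(z)\ra1$, then $\La(t)/t\ra1$.
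\end{lem}
\begin{proof}
Let $H=h(b)=b'$, so that $H'=-H/\La$. Suppose $\La(t)/t\ra\beta$. Then $tH'/H\ra-1/\beta$, and since $\int_0^\infty H=\infty$ we must have $\beta\ge1$.

If $\beta=1$, then $H(t)=t^{-1+o(1)}$ and $b(t)=t^{o(1)}$. This gives the first part of (iii). The second part follows from $\La'=\beta_f(b)$.

If $\beta>1$, then $(tH)'/b'=1-t/\La\ra1-1/\beta$, so $tH/b\ra1-1/\beta$. At $z=b(t)$ we obtain $zw(z)/h(z)=b/(\La H)\ra1/(\beta-1)$, so $h$ is regularly varying with the stated index. Conversely, (\ref{AA}) and $t=\int_0^bdz/h(z)$ give $t/\La(t)\ra\ga/(1+\ga)$. This proves (ii).

To prove (i), define for $u\ge0$
\[
L_t(u)=\frac{\La(t+u\La(t))}{\La(t)},\qquad \la_t(u)=\exp\left[-\int_0^u\frac{du'}{L_t(u')}\right],\qquad x_t(u)=\int_0^u\la_t(u')\,du'.
\]
Then $\la_t(u)=H(t+u\La(t))/H(t)$ and $b(t+u\La(t))=b(t)+x_t(u)\mu(b(t))$. Hence
\be \label{AB}
P\left(R_{b(t)}>x_t(u)\right)=\frac1{L_t(u)},\qquad x_t'(u)=\la_t(u)=1-\int_0^{x_t(u)}P(R_{b(t)}>x)\,dx.
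\ee

If $\La(t)/t\ra\beta\in[1,\infty)$, then $L_t(u)\ra1+\beta u$ locally uniformly. So $x_t(u)$ converges to $x(u)=\int_0^u(1+\beta u')^{-1/\beta}\,du'$, an increasing bijection of $[0,\infty)$. By (\ref{C1}) we have $P(\cX_\beta>x(u))=1/(1+\beta u)$, whence $R_z\xrightarrow{D}\cX_\beta$. If $\beta=\infty$, then $L_t(u)\ra\infty$ for $u>0$. Since $x_t(u)\le u$, it follows that $R_z\xrightarrow{D}0$.

Conversely, suppose $R_z$ converges in distribution. The right sides of the differential equations for $x_t$ in (\ref{AB}) are $1$-Lipschitz in $x_t$ and converge locally uniformly. By Gronwall's inequality $\la_t(u)$ converges for each $u$, and the limit is at least $e^{-u}$. The functions $\log\la_t$ are convex, so their derivatives $-1/L_t$ converge wherever the limit is differentiable. Fix such a point $u>0$, and put $t^+=t+u\La(t)$. Then for some $\beta\in[0,\infty]$,
\[
\frac{\La(t^+)-\La(t)}{t^+-t}=\frac{L_t(u)-1}u\ra\beta\quad\text{as } t\ra\infty.
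\]
The map $t\ra t^+$ is continuous and strictly increasing, and $t^+-t\ge u\La(0)$. Hence for any $t_0$, every $t\ge t_0$ is reached by iterating this map from a point of $[t_0,t_0^+)$. Summing the increments of $\La$ along the iteration, with $t_0$ large, we obtain $\La(t)/t\ra\beta$.
\end{proof}

\end{document}
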